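\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Nb}{\overline{N}}

\title{Ozsv{\'a}th--Szab{\'o} algebras and Soergel modules \\ via divided differences}
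\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauda and Manion's theorem that the Ozsv{\'a}th--Szab{\'o} algebra $\B_l(n,k)$ is a graded flat deformation of Sartori's algebra $\A_{n,k}$, including the integral form of the theorem and the basis of fork elements. The relations in Sartori's algebra are determined by one factorization and one application of a divided difference operator. This replaces the dimension formula from category $\mathcal{O}$ used in the original proof, which now follows as a corollary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

% ====================================================
\section{Introduction}
% ====================================================

The Alexander polynomial is the link invariant attached to the vector representation $V$ of $U_q(\mathfrak{gl}(1|1))$, and it is also the Euler characteristic of knot Floer homology. Accordingly, the tensor powers $V^{\otimes n}$ have been categorified both in Floer theory and in Lie theory. On the Floer side are the bordered algebras $\B_l(n,k)$ of Ozsv{\'a}th and Szab{\'o} \cite{OSz,ManDecat}. On the Lie side are Sartori's algebras $\A_{n,k}$ \cite{SarTensor,Sar}, which describe subquotients of category $\mathcal{O}$. Their elements are maps between certain Soergel modules, taken modulo the \emph{illicit} maps, namely those factoring through Soergel modules on a forbidden list.

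\subsection{Relating the two algebras}

Manion \cite{ManKS} showed that $\A_{n,1}$ is a quotient of $\B_l(n,1)$. Lauda and Manion \cite{LM}, following a suggestion of Sartori about the form of the quotient map, treated all $k$. They defined an integral form $\A^{\Z}_{n,k}$ of Sartori's complex algebra and proved the following result.

\begin{theorem}[Lauda--Manion; cf.\ Theorems~\ref{thm:illicit}, \ref{thm:iso}, \ref{thm:free}]\label{thm:main}
Let $0\le k\le n$. Let $S=\Z[\varepsilon_1,\dots,\varepsilon_k]$ map to the center of $\B_l(n,k)$ by sending $\varepsilon_i$ to the elementary symmetric polynomial $e_i(U_1,\dots,U_n)$.
\begin{enumerate}[(1)]
\item $\A^{\Z}_{n,k}\otimes\C\cong\A_{n,k}$ as graded algebras.
\item $\B_l(n,k)/(\varepsilon_1,\dots,\varepsilon_k)\cong\A^{\Z}_{n,k}$ as graded $\Z[U_1,\dots,U_n]$-algebras.
\item $\B_l(n,k)$ is a free graded $S$-module, and the fork elements \eqref{eq:fork} form a basis.
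\end{enumerate}
In particular, $\B_l(n,k)$ is a graded flat deformation of $\A^{\Z}_{n,k}$ over $S$, and its complexification is one of $\A_{n,k}$.
\end{theorem}

\subsection{Earlier work}

The proof in \cite{LM} builds the quotient map from the quiver presentation of \cite{MMW} and from three lemmas of Sartori that exhibit illicit maps. To see that there are no further illicit maps, it shows that fork diagrams give a spanning set of $\A^{\Z}_{n,k}$, and compares their number with a dimension formula \cite[Lemma 6.6]{Sar} that comes from category $\mathcal{O}$. Part (3) is proved by an induction on pairs of idempotents, and part (2) by matching the two bases. The description of the Soergel modules involved rests in turn on Kazhdan--Lusztig computations in \cite{Sar}.

Lauda, Licata and Manion later identified $\B_l(n,k)$ with a hypertoric convolution algebra \cite{LLM1} and showed that it is affine quasi-hereditary \cite{LLM2}. We do not know of a second proof of the comparison with Sartori's algebra.

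\subsection{A direct approach}

We encode an idempotent by a weakly increasing sequence $a$, and we work with the modules $R_a$ attached to \emph{all} such sequences, not just those labeling idempotents. The larger family contains forbidden Soergel modules, and each Ozsv{\'a}th--Szab{\'o} relation visibly factors through one of them or through zero (Lemma~\ref{lem:factor}). The main new step is the converse, Lemma~\ref{lem:divide}. A forbidden module comes from a bimodule that carries a divided difference operator, and applying this operator to a single equation shows that any map through the module is a multiple of one of these relations. This proves (1). Part (2) is then a generating function identity, and part (3) follows by sorting monomials. Neither of the last two parts uses the other.

We use no result of \cite{LM}, \cite{MMW}, \cite{OSz} or \cite{Sar} beyond their definitions; what we need from them is proved here, with attribution. Apart from textbook facts about $S_n$ and the construction of Soergel modules, the one outside input is Soergel's general theorem that maps of Soergel modules lift to bimodules (Theorem~\ref{thm:Soergel}).

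% ====================================================
\section{The Ozsv{\'a}th--Szab{\'o} algebras}
% ====================================================

Fix $0\le k\le n$ and put $r=n-k$; we assume $n\ge1$, as the case $n=0$ is trivial. Let $R=\Z[U_1,\dots,U_n]$ with $\deg U_i=2$, and write $U^{\nu}=\prod_i U_i^{\nu_i}$. The operations $\min$, $\max$, $|\cdot|$ and $a_+=\max(a,0)$ are applied to sequences entrywise. For $a,b,c\in\Z^n$ put
\[
g(a,b,c)=\tfrac12\bigl(|a-b|+|b-c|-|a-c|\bigr)=(a-b)_++(b-c)_+-(a-c)_+ .
\]
Its $i$-th entry is the distance from $b_i$ to the interval with endpoints $a_i$ and $c_i$.

\subsection{Definition in terms of holes}

An \emph{I-state} is a $k$-element subset $\x\subset\{0,\dots,n\}$. Its \emph{holes} are the elements $\bar x_1<\dots<\bar x_{r+1}$ of its complement. It is a \emph{left} I-state if $n\notin\x$. Define a weakly increasing sequence $a^{\x}$ by
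\[
a^{\x}_i=k+\#\{l:\bar x_l<i\}=i+|\x\cap\{i,\dots,n\}|\qquad(1\le i\le n).
\]
Thus $a_i^{\x}-i$ is the weight called $v_i^{\x}$ in \cite{OSz,LM}.

\begin{definition}
Let $\B_0(n,k)$ be the free $R$-module on symbols $f_{\x,\y}$ of degree $\sum_i|a_i^{\x}-a_i^{\y}|$, one for each pair of I-states. Make it an $R$-algebra by
\begin{equation}\label{eq:mult}
f_{\x,\y}f_{\y,\z}=U^{g(a^{\x},a^{\y},a^{\z})}f_{\x,\z},
\end{equation}
all other products of symbols being zero. Let $\B(n,k)$ be its quotient by the relations
\begin{itemize}
\item[(B1)] $U_if_{\x,\x}=0$ if $i-1$ and $i$ are holes of $\x$;
\item[(B2)] $f_{\x,\y}=f_{\y,\x}=0$ if $\y$ is obtained from $\x$ by replacing two holes $i,i+1$ with $i-1,i$.
\end{itemize}
Finally, $\B_l(n,k)=\bigoplus f_{\x,\x}\B(n,k)f_{\y,\y}$, where the sum is over left I-states $\x,\y$.
\end{definition}

The elements in (B2) are the idempotent components of the products written $R_iR_{i+1}$ and $L_{i+1}L_i$ in \cite{OSz,LM}, so this is the usual definition.

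\subsection{Generating intervals}

For I-states $\x,\y$ and $1\le j\le r$, set
\[
G_j(\x,\y)=\{i: a_i^{\x}=a_i^{\y}=k+j\}=\{i:\max(\bar x_j,\bar y_j)<i\le\min(\bar x_{j+1},\bar y_{j+1})\}.
\]
These intervals are pairwise disjoint. Let $p_j(\x,\y)=\prod_{i\in G_j(\x,\y)}U_i$, and let $P_{\x,\y}\subset R$ be the ideal generated by these $r$ monomials. We write $G_j$ and $p_j$ when $\x,\y$ are understood. An interval may be empty, in which case $p_j=1$; so pairs of states that are ``too far'' need no separate treatment.

\begin{proposition}[cf.\ Proposition 3.7 of \cite{OSz}]\label{prop:OSz}
The kernel of $\B_0(n,k)\to\B(n,k)$ is $K=\bigoplus_{\x,\y}P_{\x,\y}f_{\x,\y}$. Hence $f_{\x,\x}\B(n,k)f_{\y,\y}\cong R/P_{\x,\y}$.
\end{proposition}

\begin{proof}
Both $K$ and the relations are preserved by the anti-automorphism $f_{\x,\y}\mapsto f_{\y,\x}$. If $i\in G_j(\x,\z)$, then either $i\in G_j(\x,\y)$ or $g(a^{\x},a^{\y},a^{\z})_i\ge1$. So $p_j(\x,\y)f_{\x,\y}f_{\y,\z}$ is a multiple of $p_j(\x,\z)f_{\x,\z}$, and $K$ is a two-sided ideal. It contains the relations: if the two holes involved are the $j$-th and $(j+1)$-st, then $G_j=\{i\}$ in (B1) and $G_j=\varnothing$ in (B2).

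It remains to show that $p_jf_{\x,\y}=0$ in $\B(n,k)$. Note that $g(a^{\x},a^{\z},a^{\y})_i$ counts the $l$ for which $i-\frac12$ separates $\bar z_l$ from both $\bar x_l$ and $\bar y_l$. Put $c=\max(\bar x_j,\bar y_j)$ and $d=\min(\bar x_{j+1},\bar y_{j+1})$; by symmetry assume $d=\bar y_{j+1}$. Let $\z$ be the I-state with holes
\[
\bar y_1,\dots,\bar y_{j-1},\ d-1,\ d,\ \bar x_{j+2},\dots,\bar x_{r+1}.
\]
If $c<d$, then $p_jf_{\x,\y}=U_{c+1}\cdots U_df_{\x,\y}=U_df_{\x,\z}f_{\z,\y}$, which vanishes by (B1). If $c\ge d$, then $\bar x_j\ge d$, and replacing the holes $d-1,d$ of $\z$ with $d,d+1$ gives an I-state $\z'$. Each hole moves monotonically along $\x,\z',\z,\y$, so $f_{\x,\y}=f_{\x,\z'}f_{\z',\z}f_{\z,\y}$, which vanishes by (B2).
\end{proof}

% ====================================================
\section{The Sartori algebras}
% ====================================================

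\subsection{Quotient rings and the maps between them}

Write $h_{d,i}=h_d(U_1,\dots,U_i)$ for the complete symmetric polynomial, with $h_{0,i}=1$ and $h_{d,0}=0$ for $d>0$. Then
\begin{equation}\label{eq:rec}
h_{d+1,i}=h_{d+1,i-1}+U_ih_{d,i}\qquad(d\ge0,\ i\ge1).
\end{equation}

\begin{definition}
A \emph{profile} is a weakly increasing sequence $a\in\Z^n$ with $i-1\le a_i\le n$ for all $i$. It is \emph{proper} if $a_i\ge i$ for all $i$. For a profile $a$, put
\[
I_a=(h_{d,i}: 1\le i\le n,\ d+i>a_i),\qquad R_a=R/I_a,\qquad R_a^{\C}=R_a\otimes\C .
\]
\end{definition}

If $a$ is not proper, then $R_a=0$. By \eqref{eq:rec} and induction on $d+i$, the ideal $I_a$ is generated by the $n$ polynomials $h_{a_i-i+1,i}$. The $i$-th of these is monic in $U_i$ over $\Z[U_1,\dots,U_{i-1}]$. Hence the \emph{$a$-standard} monomials, meaning the $U^{\nu}$ with $\nu_i\le a_i-i$ for all $i$, form a $\Z$-basis of $R_a$. In the lexicographic order with $U_n>\dots>U_1$, division rewrites any other monomial in terms of smaller standard ones. So the leading monomial of a nonzero element of $I_a$ is never $a$-standard.

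Sartori proves the next lemma over $\C$ when $a_i-i$ and $b_i-i$ are nonnegative and weakly decreasing \cite[Section 2.3]{Sar}. The leading term argument is his.

\begin{lemma}\label{lem:hom}
For any profiles $a,b$, the rule $1\mapsto U^{(a-b)_+}$ defines an $R$-linear map $\phi_{a,b}\colon R_b\to R_a$. This map generates the $R$-module $\Hom_R(R_b,R_a)$, and its annihilator is $I_a+I_b$. The same holds over $\C$.
\end{lemma}

\begin{proof}
Let $\delta=(a-b)_+$ and $\pi_i=U_1^{\delta_1}\cdots U_i^{\delta_i}$. We show by induction on $i$ that $\pi_ih_{d,i}=0$ in $R_a$ whenever $d+i>b_i$. For every such $d$ we have $\pi_{i-1}h_{d+1,i-1}=0$, trivially if $i=1$ and by induction otherwise. So \eqref{eq:rec} gives $\pi_{i-1}U_ih_{d,i}=\pi_{i-1}h_{d+1,i}$. Iterating, $\pi_ih_{d,i}=\pi_{i-1}h_{d+\delta_i,i}$, which is zero because $d+\delta_i+i>a_i$. Thus $\phi_{a,b}$ is well defined.

Let $q\ne0$ be a combination of $a$-standard monomials with $qI_b\subset I_a$, and let $U^{\nu}$ be its leading monomial. For each $i$, the leading monomial $U^{\nu}U_i^{b_i-i+1}$ of $qh_{b_i-i+1,i}\in I_a$ is not $a$-standard, so $\nu_i\ge a_i-b_i$. Hence $U^{\delta}$ divides $U^{\nu}$. Subtracting the leading term and repeating shows that $U^{\delta}$ divides $q$, so $\phi_{a,b}$ generates.

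Finally, $I_a+I_b=I_{\min(a,b)}$ annihilates $\phi_{a,b}$. It is the whole annihilator, since multiplication by $U^{\delta}$ sends the $\min(a,b)$-standard monomials to distinct $a$-standard monomials. The proof over $\C$ is identical.
\end{proof}

The second formula for $g$ shows that these maps obey the rule \eqref{eq:mult}:
\begin{equation}\label{eq:comp}
\phi_{a,b}\,\phi_{b,c}=U^{g(a,b,c)}\phi_{a,c}.
\end{equation}

\subsection{Soergel modules}

Let $Q=R\otimes\C$. Let $s_i\in S_n$ be the simple transpositions, and let $\partial_if=(f-s_if)/(U_i-U_{i+1})$ be the divided difference operator, which is linear over the invariants $Q^{s_i}$. A reduced word $w=s_{i_1}\cdots s_{i_\ell}$ determines a Bott--Samelson bimodule
\[
N_w=Q\otimes_{Q^{s_{i_1}}}Q\otimes\dots\otimes_{Q^{s_{i_\ell}}}Q .
\]
We regard it as a module over $\C[t_1,\dots,t_n,U_1,\dots,U_n]$, where $t_i$ and $U_i$ multiply the leftmost and the rightmost factor, respectively, by the $i$-th variable. Put $\Nb_w=N_w/(t_1,\dots,t_n)N_w$, a $Q$-module through the $U_i$. The \emph{Soergel module} $\sC_w$ is the indecomposable graded summand of $\Nb_w$ containing $\one=1\otimes\dots\otimes1$; its isomorphism class is independent of the reduced word \cite{Soe90}. (Sartori writes the same tensor product from right to left.)

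\begin{theorem}[{Soergel \cite[Theorem 2]{Soe92}; see also \cite{Riche}}]\label{thm:Soergel}
For any reduced words for $w',w\in S_n$, every $Q$-module map $\Nb_{w'}\to\Nb_w$ is induced by a bimodule map $N_{w'}\to N_w$.
\end{theorem}

For a proper profile $a$, define $w_a\in S_n$ recursively: $w_a(i)$ is the largest element of $\{1,\dots,a_i\}$ not among $w_a(1),\dots,w_a(i-1)$. After step $i$ exactly $a_i-i$ smaller values remain unused, so $\ell(w_a)=\sum_i(a_i-i)$. If $w_a(i)=m<a_i$, then $m+1$ was used earlier. Therefore
\begin{equation}\label{eq:descent}
s_mw_a<w_a\quad\text{whenever $1\le m<n$ and $m$ is not an entry of $a$.}
\end{equation}
Define polynomials $H^m_{d,i}$, which specialize to $h_{d,i}$ at $t=0$, by
\begin{equation}\label{eq:H}
\sum_{d\ge0}H^m_{d,i}\,T^d=\frac{(1-t_1T)\cdots(1-t_mT)}{(1-U_1T)\cdots(1-U_iT)} .
\end{equation}

\begin{proposition}\label{prop:cyclic}
Let $a$ be a proper profile and $w=w_a$.
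\begin{enumerate}[(i)]
\item If $a_i=m$, then $H^m_{m-i+1,i}$ annihilates $N_w$.
\item The map $q\mapsto q\one$ identifies $R_a^{\C}$ with a direct summand of $\Nb_w$, and $R_a^{\C}\cong\sC_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $f\otimes f'\mapsto(ff',f\,s(f'))$ embeds $Q\otimes_{Q^s}Q$ in $Q\oplus Q$, with the right action on the second summand twisted by $s$. These bimodules are free on each side, so we may tensor the embeddings together. This embeds $N_w$ in a sum of copies of $\C[t_1,\dots,t_n]$, on each of which the $U_l$ act as $t_{u(l)}$ for some $u\le w$ in the Bruhat order. By the tableau criterion, $\max_{l\le i}u(l)\le\max_{l\le i}w(l)\le m$. So on each copy the denominator of \eqref{eq:H} cancels, leaving a polynomial of degree $m-i$ in $T$.

(ii) By (i), $I_a$ annihilates $\Nb_w$. Let $\tau\colon\Nb_w\to\C$ be the usual trace, which sends $f_0\otimes\dots\otimes f_\ell$ to the constant term of $f_0\,\partial_{i_1}(f_1\,\partial_{i_2}(\cdots\partial_{i_\ell}(f_\ell)\cdots))$. Consider the homogeneous $Q$-linear maps
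\[
R_a^{\C}\longrightarrow\Nb_w\longrightarrow\Hom_{\C}(R_a^{\C},\C),\qquad q\mapsto q\one,\qquad v\mapsto\bigl(q\mapsto\tau(qv)\bigr).
\]
The socle of $R_a^{\C}$ is one-dimensional, by Lemma~\ref{lem:hom} with $b=(1,2,\dots,n)$, for which $R_b^{\C}=\C$. It contains the class of the Schubert polynomial $\mathfrak S_w$, whose degree $2\ell(w)$ is the top degree of $R_a^{\C}$. Since $\tau(\mathfrak S_w\one)=\partial_{i_1}\cdots\partial_{i_\ell}\mathfrak S_w=1$, the composite above is nonzero on the socle. It is therefore injective, hence bijective. So $R_a^{\C}$ is a summand containing $\one$, and it is indecomposable because it is a local ring.
\end{proof}

\begin{remark}
For the profiles of left I-states, (ii) is \cite[Theorem 4.10]{Sar}. In general $R_a$ is the cohomology ring of one of Ding's smooth Schubert varieties \cite{Ding,GR,DMR}, so (ii) also follows from the geometric description of $\sC_w$ in \cite{Soe90}.
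\end{remark}

\subsection{The algebra and its integral form}

If $\x$ is a left I-state, then $a^{\x}$ is a proper profile with entries in $\{k,\dots,n\}$. We abbreviate $I_{a^{\x}}$, $R_{a^{\x}}$, $w_{a^{\x}}$, $\phi_{a^{\x},a^{\y}}$ to $I_{\x}$, $R_{\x}$, $w_{\x}$, $\phi_{\x,\y}$.

Sartori labels the same module by the $\wedge\vee$-sequence $\mu$ with $\wedge$ in the positions $i+1$ for $i\in\x$. The permutation $w_{\x}$ takes the values $k,k-1,\dots,1$ at the successive $\wedge$'s and $k+1,\dots,n$ at the successive $\vee$'s. It is the permutation denoted $w_k\mu$ in \cite{LM}, and the $\mathbf b$-sequence of $\mu$ is $b_i=a_i^{\x}-i+1$.

\begin{definition}
Call $w\in S_n$ \emph{forbidden} if $s_mw<w$ for every $m<k$ and for at least one $m>k$.\footnote{That is, $w$ is longest in its coset under $W_k=\langle s_1,\dots,s_{k-1}\rangle$ and not shortest in its coset under $W_k^{\perp}=\langle s_{k+1},\dots,s_{n-1}\rangle$. We take $W_k^{\perp}$ from \cite{Sar}; the extra generator $s_k$ listed in \cite[Section 3.4]{LM} is a misprint.} For left I-states $\x,\y$, the space of \emph{illicit} maps $\W_{\x,\y}\subset\Hom_Q(R_{\y}^{\C},R_{\x}^{\C})$ is spanned by the maps that factor through $\sC_w$ for some forbidden $w$. Sartori's algebra and its integral form are
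\[
\A_{n,k}=\bigoplus_{\x,\y}\Hom_Q(R_{\y}^{\C},R_{\x}^{\C})/\W_{\x,\y},
\qquad
\A^{\Z}_{n,k}=\bigoplus_{\x,\y}\Hom_R(R_{\y},R_{\x})/P_{\x,\y}\phi_{\x,\y},
\]
with sums over left I-states and with composition as product. They are graded by placing $1\in R_{\x}$ in degree $-\ell(w_{\x})$, so that $\deg\phi_{\x,\y}=\sum_i|a_i^{\x}-a_i^{\y}|$.
\end{definition}

The submodule $P_{\x,\y}\phi_{\x,\y}$ is the one called $\W^{\alpha}$ in \cite[Definition 5.1]{LM}. Indeed, the interval $[\alpha(j),\beta(j)]$ there is our $G_j$, and the ``too far'' case there is the case that some $G_j$ is empty, when both submodules are the whole Hom space.

\begin{proposition}\label{prop:Xi}
The product on $\A^{\Z}_{n,k}$ is well defined, and $f_{\x,\y}\mapsto\phi_{\x,\y}$ defines a surjective homomorphism of graded $R$-algebras $\Xi\colon\B_l(n,k)\to\A^{\Z}_{n,k}$. On the $(\x,\y)$ component it is the projection
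\[
R/P_{\x,\y}\longrightarrow R/(P_{\x,\y}+I_{\x}+I_{\y}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:mult}, \eqref{eq:comp} and Lemma~\ref{lem:hom}, the rule defines a surjective homomorphism of graded algebras $\bigoplus Rf_{\x,\y}\to\bigoplus\Hom_R(R_{\y},R_{\x})$ with kernel $\bigoplus(I_{\x}+I_{\y})f_{\x,\y}$, where all sums are over left I-states. Now divide by the ideal $\bigoplus P_{\x,\y}f_{\x,\y}$ of Proposition~\ref{prop:OSz} and by its image.
\end{proof}

This is the map $\Xi$ of \cite[Section 4]{LM}.

% ====================================================
\section{Determining illicit morphisms via divided differences}
% ====================================================

Throughout this section $\x$ and $\y$ are left I-states.

\subsection{Generating intervals give illicit morphisms}

\begin{lemma}\label{lem:factor}
For $1\le j\le r$, the map $p_j\phi_{\x,\y}$ is illicit.
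\end{lemma}

\begin{proof}
Let $m=k+j$, and let $c$ be the profile obtained from $\max(a^{\x},a^{\y})$ by changing every entry equal to $m$ into $m-1$. Then $c_i$ lies between $a_i^{\x}$ and $a_i^{\y}$ unless $i\in G_j$, in which case it is one less than both. By \eqref{eq:comp},
\[
p_j\phi_{\x,\y}=\phi_{a^{\x},c}\,\phi_{c,a^{\y}} .
\]
If $c$ is not proper, this map factors through zero. If $c$ is proper, it factors through $R_c^{\C}\cong\sC_{w_c}$. In that case $c_n=n$, so $m<n$. None of $1,\dots,k-1,m$ is an entry of $c$, so $w_c$ is forbidden by \eqref{eq:descent}.
\end{proof}

\begin{example}
Let $n=4$, $\x=\{0,3\}$ and $\y=\{1,2\}$. Then $a^{\x}=(2,3,4,4)$, $a^{\y}=(3,3,3,4)$ and $G_1=\{2\}$. For $j=1$ we get $c=(2,2,4,4)$, so the map $1\mapsto U_2U_3$ factors through $\sC_{s_1s_3}$. This is the illicit map that Lauda and Manion found to be missing from \cite[Theorem 4.17]{Sar}; see \cite[Section 5.2]{LM}.
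\end{example}

\subsection{There are no other illicit morphisms}

\begin{lemma}\label{lem:divide}
Let $m=k+j$ with $1\le j<r$, and suppose that $s_mw<w$. Then every map $\psi\colon R_{\y}^{\C}\to R_{\x}^{\C}$ that factors through $\sC_w$ is a $Q$-multiple of $p_j\phi_{\x,\y}$.
\end{lemma}

\begin{proof}
Choose a reduced word for $w$ that begins with $s_m$. Applying $\partial_m$ to the leftmost tensor factor then defines an operator $\partial$ on $N_w$. It commutes with $t_1,\dots,t_{m-1}$ and with all the $U_i$, and the Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\partial(t_mv)=v+t_{m+1}\,\partial v\qquad(v\in N_w).
\end{equation}

Write $\psi=\beta\alpha$ with $\alpha\colon R_{\y}^{\C}\to\Nb_w$ and $\beta\colon\Nb_w\to R_{\x}^{\C}$. By Proposition~\ref{prop:cyclic}(ii), $\alpha$ extends to $\Nb_{w_{\y}}$, and by Theorem~\ref{thm:Soergel} the extension lifts to a bimodule map $N_{w_{\y}}\to N_w$. Let $v\in N_w$ be the image of $\one$. We view $\beta$ as a map on $N_w$, with the $t_l$ acting by zero on its target. Then $\beta(v)=\psi(1)$.

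Let $i\in G_j$ and $d=m-i\ge0$. Since $a_i^{\y}=m$, Proposition~\ref{prop:cyclic}(i) and \eqref{eq:H} give
\[
0=H^m_{d+1,i}\,v=H^{m-1}_{d+1,i}\,v-H^{m-1}_{d,i}\,t_mv .
\]
The two polynomials $H^{m-1}$ commute with $\partial$. Applying $\partial$ and then $\beta$, we obtain from \eqref{eq:Leibniz}
\[
0=h_{d+1,i}\,\beta(\partial v)-h_{d,i}\,\psi(1)\qquad\text{in }R_{\x}^{\C}.
\]
The first term vanishes because $a_i^{\x}=m$. Thus $h_{m-i,i}\,\psi(1)=0$ for every $i\in G_j$.

Now let $b$ be obtained from $\min(a^{\x},a^{\y})$ by subtracting $1$ in the positions of $G_j$. It is a profile, since any entry of $\min(a^{\x},a^{\y})$ that precedes a position of $G_j$ and is not itself in such a position is less than $m$. The ideal
\[
I_b=I_{\x}+I_{\y}+(h_{m-i,i}:i\in G_j)
\]
annihilates $\psi(1)$. By Lemma~\ref{lem:hom}, $\psi(1)$ is a multiple of $U^{(a^{\x}-b)_+}=p_j\,\phi_{\x,\y}(1)$.
\end{proof}

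\begin{theorem}\label{thm:illicit}
The $Q$-module $\W_{\x,\y}$ is generated by $p_1\phi_{\x,\y},\dots,p_r\phi_{\x,\y}$. Hence $\A^{\Z}_{n,k}\otimes\C\cong\A_{n,k}$ as graded algebras.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:factor} and~\ref{lem:divide} give the two inclusions. The last claim follows because $\Hom_R(R_{\y},R_{\x})\otimes\C=\Hom_Q(R_{\y}^{\C},R_{\x}^{\C})$ by Lemma~\ref{lem:hom}.
\end{proof}

% ====================================================
\section{The special fiber and flatness}
% ====================================================

\subsection{The kernel of \texorpdfstring{$\Xi$}{Xi}}

Let $\J\subset R$ be the ideal generated by $e_d(U_1,\dots,U_n)$ for $1\le d\le k$.

\begin{theorem}\label{thm:iso}
The map $\Xi$ induces an isomorphism of graded $R$-algebras $\B_l(n,k)/\J\B_l(n,k)\cong\A^{\Z}_{n,k}$.
\end{theorem}

\begin{proof}
Fix left I-states $\x,\y$ and put $P=P_{\x,\y}$. By Proposition~\ref{prop:Xi} and the symmetry between $\x$ and $\y$, it suffices to prove that $P+I_{\x}=P+\J$. Put $a=a^{\x}$ and $a_0=k$. Since $a_n=n$, the ideal $I_{\x}$ contains $h_{d,n}$ for all $d\ge1$, and therefore contains $\J$.

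For the other inclusion let $0\le i\le n$. The $n-a_i$ disjoint intervals $G_j$ with $k+j>a_i$ lie in $\{i+1,\dots,n\}$. A squarefree monomial in $U_{i+1},\dots,U_n$ that is not in $P$ omits a variable from each of them, so it has at most $a_i-i$ factors. Hence
\begin{equation}\label{eq:e}
e_d(U_{i+1},\dots,U_n)\in P\qquad\text{whenever }d+i>a_i .
\end{equation}
The case $i=0$ shows that $\prod_{l=1}^n(1-U_lT)\equiv1$ modulo $P+\J$. Consequently
\[
\sum_{d\ge0}h_{d,i}\,T^d=\prod_{l\le i}(1-U_lT)^{-1}\equiv\prod_{l>i}(1-U_lT)\pmod{P+\J},
\]
and \eqref{eq:e} gives $h_{d,i}\in P+\J$ whenever $d+i>a_i$.
\end{proof}

\subsection{A basis of fork elements}

Let $\x,\y$ be left I-states. For $\gamma=(\gamma_1,\dots,\gamma_r)\in G_1\times\dots\times G_r$, let $i_1<\dots<i_k$ be the elements of $\{1,\dots,n\}$ that do not occur in $\gamma$, and put
\[
M_{\gamma}=\prod_{j=1}^r\ \prod_{i\in G_j,\ i<\gamma_j}U_i .
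\]
The \emph{fork elements} are the elements
\begin{equation}\label{eq:fork}
U_{i_1}^{\nu_1}\cdots U_{i_k}^{\nu_k}\,M_{\gamma}\,f_{\x,\y},\qquad 0\le\nu_l\le k-l,
\end{equation}
for all $\x$, $\y$ and $\gamma$. In the language of \cite[Section 7.2]{LM}, $\gamma$ lists the positions of the $\vee$'s in an oriented fork diagram, and the first factor runs over the leading terms of the Schubert polynomials for $S_k$.

The filtration in the next proof is the familiar one attached to a shelling of a Stanley--Reisner ring \cite{KK}; compare also the filtrations by standard modules in \cite{LLM2}.

\begin{theorem}\label{thm:free}
The fork elements form a homogeneous basis of $\B_l(n,k)$ over $S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:OSz}, the $(\x,\y)$ component $R/P_{\x,\y}$ has a $\Z$-basis consisting of the monomials that omit a variable from every $G_j$. Say that such a monomial has \emph{type} $\gamma$ if, for each $j$, the first index of $G_j$ that it omits is $\gamma_j$. The monomials of type $\gamma$ are exactly the products of $M_{\gamma}$ with monomials in $U_{i_1},\dots,U_{i_k}$. Multiplying one of them by $U_{\gamma_j}$ either gives zero or increases $\gamma_j$ while fixing the rest of the type.

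So the spans of the monomials of type at least $\gamma$, in lexicographic order, form a finite filtration of $R/P_{\x,\y}$ by $R$-submodules. The subquotient for $\gamma$ is free of rank one, on $M_{\gamma}$, over
\[
R/(U_{\gamma_1},\dots,U_{\gamma_r})=\Z[U_{i_1},\dots,U_{i_k}].
\]
On this ring $\varepsilon_d$ acts as $e_d(U_{i_1},\dots,U_{i_k})$. It is classical that the monomials $U_{i_1}^{\nu_1}\cdots U_{i_k}^{\nu_k}$ with $0\le\nu_l\le k-l$ form a basis of this ring over its symmetric polynomials \cite[Section 2.5]{Manivel}. Lifts of $S$-bases of the subquotients together form an $S$-basis of $R/P_{\x,\y}$.
\end{proof}

Theorems~\ref{thm:illicit}, \ref{thm:iso} and~\ref{thm:free} are the three parts of Theorem~\ref{thm:main}.

\begin{remark}
It follows that $\Xi$ carries the fork elements to a $\Z$-basis of $\A^{\Z}_{n,k}$ and to a $\C$-basis of $\A_{n,k}$. In particular, the $(\x,\y)$ component of $\A_{n,k}$ has dimension $k!\,|G_1|\cdots|G_r|$. This recovers the dimension formula that the original proof imports from category $\mathcal{O}$.
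\end{remark}

\end{document}
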